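\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}

\title{Spins of prime ideals in $\Q(\zeta_8,\sqrt{1+i})$: a short proof of oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r$ be an automorphism of order $4$ of $\Q(\zeta_8,\sqrt{1+i})$. Assuming a conjecture on short character sums with exponent $\delta$, Koymans and Milovic proved that the spins, with respect to $r$, of the prime ideals of norm at most $X$ add up to $O(X^{1-\delta/400})$. We give a short, self-contained proof, which yields $O(X^{1-\delta/200})$. We choose generators $\alpha$ of ideals so that $r(\alpha)-\alpha$ has about the same norm as $\alpha$. The sums of type I can then be estimated in one piece, with no exceptional terms.
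\end{abstract}

\section{Introduction}

The spin of an ideal, introduced by Friedlander, Iwaniec, Mazur, and Rubin \cite{FIMR}, is the quadratic residue symbol formed from a generator and one of its Galois conjugates. Koymans and Milovic \cite{KM} carried this notion from totally real cyclic fields to the dihedral field
$$
M=\Q(\zeta_8,\sqrt{1+i}).
$$
Their main theorem is a conditional power-saving bound for the sum of the spins of the prime ideals of $M$. From it they derived density results for class groups of quadratic fields, for the equation $x^2-2py^2=-1$, and for congruent number curves. The purpose of this paper is to give a simpler proof of that theorem.

The difficult part of \cite{KM} is the estimate for sums of type I, and we make two changes to it. First, we translate the fundamental domain for the units until the four archimedean absolute values of each of its elements $\alpha$ differ pairwise by a factor of at least $2$. The triangle inequality then gives
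\begin{equation}\label{key}
\Norm(r(\alpha)-\alpha)\asymp\Norm(\alpha)
\end{equation}
for an automorphism $r$ of order $4$. Second, we cut the sum into arithmetic progressions whose common difference absorbs all inconvenient primes at once. By \eqref{key}, every one of these progressions gives a character sum that is short \emph{relative to its own modulus}. A single bound therefore covers all of them.

We now recall the definition of the spin. The ring of integers $\OO$ of $M$ is a principal ideal domain, and $\OO^\times=\langle\zeta_8\rangle\times V$ with $V$ free of rank $3$. Fix an automorphism $r$ of $M$ of order $4$, a positive integer $F$ divisible by $8$, and a function $\psi:(\OO/F\OO)^\times\to\mathbb{C}$ that is invariant under multiplication by squares of units of $\OO$. For $\alpha\in\OO$ put
$$
[\alpha]=\psi(\alpha)\leg{r(\alpha)}{\alpha}\quad\text{if }(\alpha,F)=1,\qquad [\alpha]=0\quad\text{otherwise},
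$$
where $\leg{\cdot}{\cdot}$ is the quadratic residue symbol of $M$. Since $[u^2\alpha]=[\alpha]$ for every unit $u$, we may define the spin of a non-zero ideal $\aaa=\alpha\OO$ by
\begin{equation}\label{defs}
s_\aaa=\frac1{64}\sum_{u\in\OO^\times/V^2}[u\alpha].
\end{equation}
This is the spin of \cite{KM}, where $F$ is a particular multiple of $2^{22}$. Our hypothesis, Conjecture~\ref{conj}, is also the one used there; it is stated in Section~\ref{sShort}.

\begin{theorem}\label{main}
If Conjecture~\ref{conj} is true with exponent $\delta>0$, then for $X>1$
$$
\sum_{\Norm(\pp)\le X}s_\pp\ll X^{1-\delta/200}.
$$
Here $\pp$ runs over the prime ideals of $\OO$. Apart from the absolute constants in the conjecture, the implied constant depends only on $F$ and $\psi$.
\end{theorem}

This contains \cite[Theorem 1]{KM}, which has $\delta/400$ in place of $\delta/200$.

\section{Discussion of results}

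\subsection{Sums of type I}
Like the earlier proofs, ours starts from an idea of \cite[Section 6]{FIMR}: the element $\gamma=r(\alpha)-\alpha$ does not change when a rational integer is added to $\alpha$, so reciprocity turns the spin into a Dirichlet character along suitable progressions. In \cite{FIMR} the sum is then divided into four parts, and in \cite{KM} into three. One part collects the exceptional terms for which the character may be constant on the progression. The others are separated by thresholds for the squarefull part of $\Norm(\gamma)$. In \cite{KM} the terms above the threshold are counted with a lattice point theorem of Widmer \cite{Widmer} and Minkowski's second theorem. The generalization to joint spins in \cite{KMjoint} keeps the exceptional terms, the threshold, and both of these tools.

None of them is needed here. We do keep the observation behind the count in \cite{KM}, that $\gamma$ lies in a lattice of rank $6$ and that a non-zero element of an ideal of large norm cannot be small. In Lemma~\ref{count} it enters through a comparison of volumes.

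\subsection{Sums of type II and the sieve}
For these two steps \cite{KM} appeals to \cite[Proposition 3.6]{KM2} and \cite[Proposition 5.2]{FIMR}. We prove both directly, by known methods. The passage to primes uses Vaughan's identity \cite{Vaughan}. The twisted multiplicativity of the spin, and the criterion for the resulting character to be non-principal, are those of \cite{FIMR, KM}. The use of H\"older's inequality to lengthen one variable follows Friedlander and Iwaniec \cite[Section 21]{FI}.

\subsection{Other results on spins}
The arithmetic applications in \cite{KM} follow from Theorem~\ref{main} by choosing $\psi$, and we do not repeat those deductions. Koymans \cite{Koymans} later obtained one of them, the density of the primes $p$ with $16\mid h(-4p)$, unconditionally. He works with a different symbol over $\Q(\zeta_8)$, and his result does not cover general $\psi$. Fischer and Uttenthal \cite{FU} have extended the lattice point method to cubic spins in a non-Galois field.

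\section{Preliminaries}

\subsection{The field $M$}
The extension $M/\Q$ is Galois of degree $8$, totally complex, and unramified at odd primes. The fixed field of $r$ is $\Q(\sqrt{-2})$, and that of $r^2$ is $\Q(\zeta_8)$. Let $|\cdot|_1,\dots,|\cdot|_4$ be the absolute values given by the four pairs of complex embeddings, so that $\Norm(\alpha)=\prod_j|\alpha|_j^2$. We give the $8$-dimensional real vector space $M\otimes\R$ the norm $\|\alpha\|=\max_j|\alpha|_j$. An element or ideal of $\OO$ is \emph{odd} if its absolute norm is odd.

We use freely that there are $O(x)$ ideals of norm at most $x$, and $O(n^\epsilon)$ ideals of norm $n$, each with $O(n^\epsilon)$ divisors. The number $\epsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\epsilon$, $F$, $\psi$, and the constants in Conjecture~\ref{conj}.

\subsection{Quadratic reciprocity}
We need the reciprocity law in the following classical form.

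\begin{lemma}\label{QR}
Let $\gamma\in\OO$ be non-zero, and let $\cc$ be the largest odd ideal dividing $\gamma$. For odd $\alpha\in\OO$ we have
$$
\leg{\gamma}{\alpha}=\pm\leg{\alpha}{\cc},
$$
with a sign determined by $\gamma$ and $\alpha\bmod 8$. If $\gamma$ is odd, the sign is determined by $\gamma\bmod 8$ and $\alpha\bmod 8$.
\end{lemma}

\begin{proof}
Take the sign to be the product of the Hilbert symbols $(\gamma,\alpha)_v$ over $v\mid 2$. It has the stated dependence, because elements congruent to $1$ modulo $8$ are squares at these places. For coprime $\gamma$ and $\alpha$ the identity is the product formula $\prod_v(\gamma,\alpha)_v=1$ \cite[Chapter VI, Theorem 8.1]{Neukirch}. Otherwise both sides are zero.
\end{proof}

\subsection{Short character sums}\label{sShort}
The following is \cite[Conjecture 1]{KM}, a version of Conjecture $C_8$ of \cite{FIMR}.

\begin{conjecture}\label{conj}
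For some absolute constants $\delta,C>0$, the inequality
$$
\Big|\sum_{a\le n\le a+H}\chi(n)\Big|\le Cq^{1/8-\delta}
$$
holds whenever $q>2$ is squarefree, $\chi$ is a real non-principal character modulo $q$, $a\in\Z$, and $H<q^{1/8}$.
\end{conjecture}

We assume this from now on. Taking $a=0$ and $H=1$ shows that $\delta\le 1/8$. If $q\ge1$ is odd and squarefree and $I$ is an interval containing $O(q^{1/8})$ integers, then the Jacobi symbol satisfies
\begin{equation}\label{short}
\sum_{n\in I}\leg{n}{q}\ll q^{1/8-\delta}.
\end{equation}
This is trivial for $q=1$, and for $q>1$ it follows by cutting $I$ into $O(1)$ pieces.

\subsection{Vinogradov's method, after Vaughan}\label{sVaughan}
Theorem~\ref{main} rests on two estimates, which are proved in Section~\ref{sProof}.

\begin{prop}\label{typeI}
Uniformly in $x\ge1$ and in the non-zero ideal $\mm$,
$$
\sum_{\Norm(\aaa)\le x,\ \mm\mid\aaa}s_\aaa\ll x^{1-\delta/2+\epsilon}.
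$$
\end{prop}

\begin{prop}\label{typeII}
For $A,B\ge1$ and complex numbers $v_\aaa,w_\bb$ of modulus at most $1$,
$$
\sum_{\Norm(\aaa)\le A}\ \sum_{\Norm(\bb)\le B}v_\aaa w_\bb s_{\aaa\bb}\ll (AB)^{1+\epsilon}\min(A,B)^{-1/24}.
$$
\end{prop}

\begin{proof}[Deduction of Theorem~\ref{main}]
Let $X\ge2$, and put $\Delta=X^{-\delta/194}$ and $U=\Delta^{-48}$. Write the von Mangoldt and M\"obius functions on ideals as $\Lambda=\Lambda_0+\Lambda_1$ and $\mu=\mu_0+\mu_1$, where $\Lambda_0$ and $\mu_0$ are their restrictions to norms at most $U$. From $\Lambda_1=\mu*\Lambda_1*1$ and $\Lambda*1=\log\Norm$ we get Vaughan's identity
$$
\Lambda=\Lambda_0+\mu_0*\log\Norm-\mu_0*\Lambda_0*1+\Lambda_1*(\mu_1*1).
$$
Multiply by the spin and sum over ideals of norm at most $X$. The first term gives $O(UX^\epsilon)$. By Proposition~\ref{typeI} and partial summation, the next two give $O(U^2X^{1-\delta/2+\epsilon})$. Both bounds are $O(\Delta X^{1+\epsilon})$. The last term gives
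$$
T=\sum_{\Norm(\aaa\bb)\le X}\Lambda_1(\aaa)\,(\mu_1*1)(\bb)\,s_{\aaa\bb},
$$
where the coefficients are $O(X^\epsilon)$ and vanish unless $\Norm(\aaa),\Norm(\bb)>U$. Cover the range of $\Norm(\aaa)$ by $O(\Delta^{-1}\log X)$ disjoint intervals $(A,(1+\Delta)A]$ with $U\le A\le X/U$. On each of them replace the condition $\Norm(\aaa\bb)\le X$ by $\Norm(\bb)\le X/A$. The pairs added in this way satisfy $X<\Norm(\aaa\bb)\le(1+\Delta)X$, so there are $O(\Delta X^{1+\epsilon})$ of them in all. Proposition~\ref{typeII} now gives
$$
T\ll(\Delta+\Delta^{-1}U^{-1/24})X^{1+\epsilon}\ll\Delta X^{1+\epsilon}.
$$
Hence $\sum_{\Norm(\aaa)\le X}\Lambda(\aaa)s_\aaa\ll X^{1-\delta/194+\epsilon}$. Higher powers of primes contribute $O(X^{1/2+\epsilon})$, and partial summation removes the weight $\log\Norm(\pp)$.
\end{proof}

\subsection{A fundamental domain for the action of $V^2$}
The construction below is the usual one, except for a translation that secures property (2).

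\begin{lemma}\label{domain}
There is a set $\DD$ of representatives for the orbits of $V^2$ on $\OO\setminus\{0\}$ with the following properties, where $\DD(x)=\{\alpha\in\DD: x/2<\Norm(\alpha)\le x\}$.
\begin{enumerate}
\item[(1)] $\|\alpha\|\ll\Norm(\alpha)^{1/8}$ for all $\alpha\in\DD$.
\item[(2)] $\Norm(r(\alpha)-\alpha)\asymp\Norm(\alpha)$ for all $\alpha\in\DD$.
\item[(3)] For all $\beta\in\OO$ and $x\ge1$, the set $\{t\in\Z:\beta+t\in\DD(x)\}$ is a union of $O(1)$ intervals of integers.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem, the homomorphism
$$
\ell:M^\times\to\R^3,\qquad \ell(\alpha)=\left(\log\frac{|\alpha|_2}{|\alpha|_1},\ \log\frac{|\alpha|_3}{|\alpha|_2},\ \log\frac{|\alpha|_4}{|\alpha|_3}\right),
$$
maps $V^2$ isomorphically onto a full lattice. Let $P$ be a half-open fundamental parallelepiped of this lattice, translated so that it lies in $[\log2,\infty)^3$. Put $\DD=\OO\cap\ell^{-1}(P)$.

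Let $\alpha\in\DD$. As $P$ is bounded, $|\alpha|_j\asymp\Norm(\alpha)^{1/8}$ for all $j$, which gives (1). The Galois group permutes the four absolute values transitively, so their stabilizers have order $2$ and do not contain $r$. Thus $|r(\alpha)|_j=|\alpha|_{j'}$ for some $j'\ne j$. One of $|\alpha|_j$ and $|\alpha|_{j'}$ is at least twice the other, and therefore
$$
|\alpha|_1\le|r(\alpha)-\alpha|_j\le2|\alpha|_4\qquad(1\le j\le4).
$$
This gives (2).

The condition $\beta+t\in\DD(x)$ says that four functions of the form $\sum_jc_j\log|\beta+t|_j$ take values in prescribed intervals. As a function of real $t$, each has a derivative that is a rational function of degree at most $8$. So each is piecewise monotone with $O(1)$ pieces, and (3) follows.
\end{proof}

Every non-zero ideal has $64$ generators in $\DD$, and by \eqref{defs} its spin is the mean of $[\alpha]$ over them.

\section{Proof of Theorem~\ref{main}}\label{sProof}
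By Section~\ref{sVaughan}, it remains to establish Propositions~\ref{typeI} and~\ref{typeII}.

\subsection{Sums of type I}
After a dyadic decomposition, Proposition~\ref{typeI} reduces to the estimate
\begin{equation}\label{goal}
\sum_{\alpha\in\DD(x)\cap\mm}[\alpha]\ll x^{1-\delta/2+\epsilon}\qquad(x\ge1).
\end{equation}
Put $y=x^{1/8}$, so that $\|\alpha\|\ll y$ on $\DD(x)$. By a \emph{line} we mean a coset $L$ of $\Z$ in $\OO$ that meets $\DD(x)$. The element $\gamma=r(\alpha)-\alpha$ is the same for all $\alpha\in L$. Lemma~\ref{domain} gives $\|\gamma\|\ll y$ and
$$
\Norm(\gamma)=d^2n\asymp x,
$$
where the positive integer $d=d(L)$ is chosen so that $n$ is squarefree. Let $S(L)$ be the part of the sum in \eqref{goal} with $\alpha\in L$.

\begin{lemma}\label{line}
For every line $L$ we have $S(L)\ll d\,yx^{-\delta}$.
\end{lemma}

\begin{proof}
Let $m$ be the least positive integer in $\mm$, and put $k=Fmd$. The set $L\cap\mm$ is empty or a coset of $m\Z$, so it consists of at most $Fd$ progressions $\beta+k\Z$. We show that each contributes $O(yx^{-\delta})$. We may assume that $(\beta,F)=1$, as otherwise all terms vanish.

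Write the odd part of $\gamma\OO$ as $\qq\qq'$, where $\qq$ is coprime to $k$ and every prime factor of $\qq'$ divides $k$. Then $q=\Norm(\qq)=n/(n,k)$ is odd and squarefree, and
\begin{equation}\label{sizeq}
q\ll x\ll d^2(n,k)\,q\le k^3q.
\end{equation}
Since $q$ is squarefree, $\OO/\qq\cong\Z/q\Z$, and $\leg{\cdot}{\qq}$ corresponds to the Jacobi symbol modulo $q$. Choose $b\in\Z$ with $\beta\equiv kb\bmod\qq$. For $\alpha=\beta+kt$, Lemma~\ref{QR} gives
$$
[\alpha]=\psi(\alpha)\leg{\gamma}{\alpha}=\pm\psi(\alpha)\leg{\alpha}{\qq'}\leg{\alpha}{\qq}=\pm\psi(\beta)\leg{\beta}{\qq'}\leg{k}{q}\leg{t+b}{q}.
$$
As $8\mid k$, only the last factor depends on $t$. By Lemma~\ref{domain}, the $t$ with $\alpha\in\DD(x)$ form $O(1)$ intervals, each containing $O(1+y/k)$ integers. By \eqref{sizeq}, $1+y/k\ll q^{1/8}$. So \eqref{short} applies, and the progression contributes $\ll q^{1/8-\delta}\ll yx^{-\delta}$.
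\end{proof}

\begin{lemma}\label{count}
The number of lines with a given value of $d$ is $O(y^7d^{-3/2+\epsilon})$.
\end{lemma}

\begin{proof}
Such lines exist only if $d^{1/4}\ll y$. Let $\dd$ be the part of $\gamma\OO$ supported on the primes dividing $d$. Its norm $d^2(n,d)$ divides $d^3$, so there are $O(d^\epsilon)$ possibilities for $\dd$. Fix one. Distinct $\gamma,\gamma'\in\dd$ satisfy
$$
\|\gamma-\gamma'\|\ge\Norm(\gamma-\gamma')^{1/8}\ge d^{1/4}.
$$
All our $\gamma$ lie in a ball of radius $O(y)$ in the space $(r-1)(M\otimes\R)$, which has dimension $6$. The open balls of radius $d^{1/4}/2$ around them in this space are disjoint. Comparing volumes, we find $O(y^6d^{-3/2})$ possibilities for $\gamma$.

Two elements of $\DD(x)$ with the same $\gamma$ differ by $a+b\sqrt{-2}$ with $a,b\in\Z$ and $b\ll y$. Hence each $\gamma$ comes from $O(y)$ lines.
\end{proof}

The geometric mean of Lemma~\ref{line} and the trivial bound $S(L)\ll y$ is $S(L)\ll d^{1/2}yx^{-\delta/2}$. By Lemma~\ref{count},
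$$
\sum_L|S(L)|\ll y^8x^{-\delta/2}\sum_{d\ll x^{1/2}}d^{-1+\epsilon}\ll x^{1-\delta/2+\epsilon}.
$$
This proves \eqref{goal}, and with it Proposition~\ref{typeI}.

\subsection{Sums of type II}
In Proposition~\ref{typeII} we may assume by symmetry that $A\le B$. For odd $\alpha\in\OO$ and any $\beta\in\OO$ put
$$
\chi_\alpha(\beta)=\leg{\beta}{r(\alpha)r^{-1}(\alpha)}.
$$
This is completely multiplicative in both $\alpha$ and $\beta$. If $\beta$ is also odd, then Lemma~\ref{QR} and the identity $\leg{r(\beta)}{\alpha}=\leg{\beta}{r^{-1}(\alpha)}$ give
$$
\leg{r(\alpha\beta)}{\alpha\beta}=\pm\leg{r(\alpha)}{\alpha}\leg{r(\beta)}{\beta}\chi_\alpha(\beta),
$$
with a sign determined by $\alpha$ and $\beta$ modulo $8$. Now $s_{\aaa\bb}$ is the mean of $[\alpha\beta]$ over the generators $\alpha,\beta\in\DD$ of $\aaa,\bb$. After fixing $\alpha$ and $\beta$ modulo $F$, it therefore suffices to prove
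\begin{equation}\label{goalII}
S:=\sum_\alpha\Big|\sum_\beta w_\beta\chi_\alpha(\beta)\Big|\ll A^{23/24}B^{1+\epsilon},
\end{equation}
where $|w_\beta|\le1$, and $\alpha$ and $\beta$ run over the odd elements of $\DD$ of norm at most $A$ and $B$ respectively.

The twelfth power of the inner sum has the form $\sum_\eta W_\eta\chi_\alpha(\eta)$, where $W_\eta\ll B^\epsilon$ by the divisor bound. By Lemma~\ref{domain}(1), we may let $\eta$ run over all elements of $\OO$ with $\|\eta\|\le R$, for some $R\asymp B^{3/2}$. H\"older's inequality gives
$$
S^{12}\ll A^{11}\sum_{\|\eta\|\le R}W_\eta\sum_\alpha c_\alpha\chi_\alpha(\eta)
$$
for suitable $c_\alpha$ of modulus $1$. The Cauchy--Schwarz inequality in $\eta$ then gives
\begin{equation}\label{CS}
S^{24}\ll A^{22}R^8B^\epsilon\sum_{\alpha_1,\alpha_2}\Big|\sum_{\|\eta\|\le R}\chi_{\alpha_1\alpha_2}(\eta)\Big|.
\end{equation}
There are $O(A^{1+\epsilon})$ pairs for which $\Norm(\alpha_1\alpha_2)$ is a square, and for these we bound the inner sum by $O(R^8)$.

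For any other pair, put $\lambda=r(\alpha_1\alpha_2)r^{-1}(\alpha_1\alpha_2)$. This is the norm of $r(\alpha_1\alpha_2)$ from $M$ to $\Q(\zeta_8)$, so its own norm from $\Q(\zeta_8)$ to $\Q$ is not a square. Some prime of $\Q(\zeta_8)$ thus divides $\lambda$ to an odd power. Since odd primes are unramified, the same holds for some prime of $M$. Hence $\chi_{\alpha_1\alpha_2}$ is a non-principal character modulo $\lambda$.

Let $\Pi$ be the half-open parallelepiped spanned by a fixed integral basis of $\OO$. The sets $\lambda(\nu+\Pi)$ with $\nu\in\OO$ tile $M\otimes\R$ and have diameter $\ll\|\lambda\|\ll A^{1/2}$. The elements of $\OO$ in any one tile form a complete residue system modulo $\lambda$, so the tiles inside the ball $\|\eta\|\le R$ contribute zero. The remaining $\eta$ lie within $O(A^{1/2})$ of the boundary of the ball. Their number is
$$
\ll R^7A^{1/2}\ll R^8/A,
$$
because $R\gg A^{3/2}$.

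There are $O(A^2)$ pairs in all, so the sum over $\alpha_1,\alpha_2$ in \eqref{CS} is $O(A^{1+\epsilon}R^8)$. Therefore $S^{24}\ll A^{23}B^{24+\epsilon}$, which is \eqref{goalII}. This proves Proposition~\ref{typeII} and completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{FU} M. Fischer and P. V. Uttenthal, \emph{The spin of prime ideals and level-raising of even Galois representations}, arXiv:2512.14901.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. (2) 148 (1998), 945--1040.

\bibitem{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur, and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013), 697--749; erratum, ibid. 202 (2015), 923--925.

\bibitem{Koymans} P. Koymans, \emph{The $16$-rank of $\Q(\sqrt{-p})$}, Algebra Number Theory 14 (2020); arXiv:1809.07167.

\bibitem{KM} P. Koymans and D. Milovic, \emph{Spins of prime ideals and the negative Pell equation $x^2-2py^2=-1$}, Compos. Math. 155 (2019); arXiv:1611.10337.

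\bibitem{KM2} P. Koymans and D. Milovic, \emph{On the $16$-rank of class groups of $\Q(\sqrt{-2p})$ for primes $p\equiv1\bmod4$}, Int. Math. Res. Not. IMRN (2019).

\bibitem{KMjoint} P. Koymans and D. Milovic, \emph{Joint distribution of spins}, Duke Math. J. 170 (2021); arXiv:1809.09597.

\bibitem{Neukirch} J. Neukirch, \emph{Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{Vaughan} R. C. Vaughan, \emph{Sommes trigonom\'etriques sur les nombres premiers}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 981--983.

\bibitem{Widmer} M. Widmer, \emph{Counting primitive points of bounded height}, Trans. Amer. Math. Soc. 362 (2010), 4793--4829.

\end{thebibliography}
\end{document}
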